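\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{Annulus twists and torus surgery without Kirby calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura showed that Osoinach's annulus twist is realized by a torus surgery on a knot trace.
We give a short proof that uses no handle moves or diagrams.
The torus is a union of two boundary parallel annuli, and a single formula undoes the surgery on each of them.
The same argument realizes annulus twists with non-zero framing as surgeries on Klein bottles.
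\end{abstract}
\maketitle

\section{Introduction}

This paper rests on one observation: an annulus twist on the boundary of a $4$-manifold extends over the interior, provided we surger the pushed in annulus.
We apply it to the zero trace $X_0(K)$ of a knot $K$, which is $B^4$ with a $2$-handle attached along $K$ with framing zero.

Osoinach \cite{Oso06} twisted along a pair of annuli to produce knots $\{J_k\}_{k\in\Z}$ with homeomorphisms $\phi_k:S^3_0(J_0)\to S^3_0(J_k)$ between their zero surgeries.
Nakamura found the $4$-dimensional meaning of this construction.

\begin{thm}[{\cite[Theorems 1.1 and 2.7]{Nak25}}]\label{thm:intro}
There is a torus surgery that turns $X_0(J_0)$ into $X_0(J_k)$ and induces $\phi_k$ on the boundary.
\end{thm}

The precise statement is Theorem \ref{thm:main}.
It is the basis for the applications in \cite{Nak25} to exotic elliptic surfaces, exotic traces and Stein fillings, which we do not revisit.
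Our purpose is to give it a simpler proof.

\subsection{The argument}
The proof in \cite{Nak25} is by Kirby calculus, drawn for a model family of knots.
It introduces two cancelling pairs of handles to expose a copy of $T^2\times D^2$, follows the attaching circles through the regluing, compares the result with $\phi_k$, and cancels the handles again.

We cut the torus in two instead.
One half is a boundary parallel annulus in $B^4$.
The other is a boundary parallel annulus in a collar of $S^3_0(J_0)$.
Surgery on such an annulus gives back the same manifold, by a diffeomorphism that is the annulus twist on the boundary (Lemma \ref{lem:extend}).
So the ball remains a ball and the collar remains a collar, and the two boundary twists are exactly the two factors in the definition of $\phi_k$.
We never need to know how the annulus or the band is knotted, or what $J_k$ looks like.

\subsection{Earlier work}
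The theorem, the choice of torus, and the idea that a torus twist splits into two annulus twists are all due to Nakamura.
Surgery on a properly embedded annulus is the \emph{annulus modification} of Park \cite{Par15}, which builds on work of Cochran and Davis \cite{CD15}.
Park relates it to annulus twisting.
He also proves, by a different argument, that modifying $B^4$ along a pushed in unknotted annulus with any number of twists gives $B^4$ \cite[Theorem 3.1]{Par15}.
This is the closest predecessor of Lemma \ref{lem:extend}, which treats any annulus in any boundary and gives the diffeomorphism explicitly.
Trading a surgery for a twist along a hypersurface is an old device.
It goes back to Lickorish \cite{Lic62}, and Gompf uses it in dimension four \cite{Gom17}.
What we add is the splitting of the trace that reduces Theorem \ref{thm:intro} to two uses of this device.
The proof uses no result from these papers.

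\subsection*{Conventions}
Manifolds and maps are smooth, $3$- and $4$-manifolds are oriented, and $S^1=\mathbb{R}/2\pi\Z$.
Corners are smoothed.
Diffeomorphisms that agree on a common boundary are glued in the usual way, using uniqueness of collars.

\section{From annulus twists to torus surgeries}

We first set up the surgeries and extend a single annulus twist over a $4$-manifold.
We then recall Osoinach's construction and prove the theorem.

Let $C$ be a compact, properly embedded submanifold of codimension two in a manifold $M$.
Suppose it has a tubular neighborhood $\nu(C)=S^1\times c\times D$ with coordinates $(\theta,s,z)$, where $D\subset\mathbb{C}$ is a small open disk about $0$ and $C=\{z=0\}$.
On $\nu(C)-C$ put
\[
\tau(\theta,s,z)=(\theta+\arg z,\,s,\,z).
\]

\begin{mydef}
The $k$-fold surgery on $C$ is $M_{C,k}=(M-C)\cup_{\tau^k}\nu(C)$, where $p\in\nu(C)-C$ is identified with $\tau^k(p)\in M-C$.
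\end{mydef}

Since $\tau$ preserves $|z|$, this is the same as removing a thinner tube and regluing it by $\tau^k$, and the size of $D$ is irrelevant.
When $c$ is a finite set we get a Dehn surgery.
When $c$ is an arc we get a surgery on an annulus, which restricts to a Dehn surgery on the boundary.
When $c$ is a circle, $C$ is a torus $T$.
On the $3$-torus $\{|z|=\epsilon\}$, the map $\tau$ is then the torus twist on $T\times\{pt\}$ parallel to the $\theta$-circles.
Thus $M_{T,k}$ is the torus surgery denoted $M_{T,\tau^k}$ in \cite{Nak25}.

Now let $A$ be an annulus in a $3$-manifold $M$.
\emph{Coordinates along $A$} are positively oriented coordinates $(\theta,x,y)\in S^1\times R$ on a neighborhood of $A$, where $R$ is an open rectangle containing $[-1,1]\times\{0\}$ and $A=\{|x|\le1,\ y=0\}$.
Write $L=\partial A=\ell_0\cup\ell_1$, with $\ell_0$ at $x=1$ and $\ell_1$ at $x=-1$.
Near $L$ we use the normal coordinate
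\[
z=\pm(x^2-1+iy),
\]
with either choice of sign.
It winds positively about $\ell_0$ and negatively about $\ell_1$.
Hence $M_{L,k}$ is $1/k$ surgery on $\ell_0$ and $-1/k$ surgery on $\ell_1$, relative to the framing given by $A$.

\begin{mydef}\label{def:twist}
The $k$-fold annulus twist $f_k:M\to M_{L,k}$ is given on the exterior of $L$ by
\[
(\theta,x,y)\mapsto(\theta+kv(x,y),x,y).
\]
Here the $S^1$-valued function $v$ vanishes outside a thin strip around $(-1,1)\times\{0\}$, and goes once around $S^1$ as we cross the strip downward.
This map sends the meridians to the surgery slopes, so it extends over the solid tori, uniquely up to isotopy.
\end{mydef}

Suppose that $M$ is a boundary component of a $4$-manifold $W$, with collar coordinate $t\in[0,2)$.
Fix a smooth function $b(t)\ge0$ that vanishes near $t=0$, has $b'>0$ wherever $b>0$, and has $b(1)=1$.
Extend $z$ over $S^1\times R\times[0,2)$ by
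\[
z=\pm\bigl(x^2+b(t)-1+iy\bigr),\qquad\text{and put}\qquad \hat A=\{z=0\}.
\]
Zero is a regular value of $z$, and $\hat A$ is the product of $S^1$ with the arc $\{x^2+b(t)=1,\ y=0\}$.
In other words, $\hat A$ is $A$ with its interior pushed into $W$.
The coordinates $\theta$ and $z$ define the surgery $W_{\hat A,k}$, in which $M$ has become $M_{L,k}$.

\begin{lem}\label{lem:extend}
There is a diffeomorphism $F_k:W\to W_{\hat A,k}$ that restricts to the annulus twist $f_k$ on $M$ and is the identity outside the collar.
\end{lem}

\begin{proof}
Consider the compact half disk
\[
\Delta=\{x^2+b(t)\le1,\ y=0\}\subset R\times[0,2).
\]
Off $\Delta$ the function $z$ misses a closed ray from the origin, so $\arg z$ has a smooth real valued branch $a$ there.
Choose a compactly supported function $\chi$ on $R\times[0,2)$ that equals $1$ near $\Delta$.
Define an $S^1$-valued function $u$ on $\{z\neq0\}$ by setting $u=\arg z$ near $\Delta$ and $u=\chi a$ off $\Delta$.
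These formulas agree where both apply.
The map
\begin{equation}\label{eq:F}
(\theta,x,y,t)\mapsto\bigl(\theta+k\,u(x,y,t),\,x,\,y,\,t\bigr)
\end{equation}
extends by the identity to a diffeomorphism of $W-\hat A$, and it equals $\tau^k$ near $\hat A$.
Together with the identity on a thin $\nu(\hat A)$, it therefore defines a diffeomorphism $F_k:W\to W_{\hat A,k}$.

At $t=0$ this is the formula of Definition \ref{def:twist} with $u$ in place of $v$.
Both functions vanish near the edge of $R$ and have winding numbers $1$ about $(1,0)$ and $-1$ about $(-1,0)$.
So $u-v$ lifts to a real function vanishing near the edge of $R$, and scaling this function gives an isotopy between the two twists.
\end{proof}

From now on we represent annulus twists by the restrictions of these maps $F_k$.
Osoinach's construction starts from the following data.

\begin{mydef}
Let $A\subset S^3$ be an annulus and let $A^+=\{|x|\le1+\epsilon,\ y=0\}$ be a slightly longer one.
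Let $\gamma$ be a band that joins the two components of $\partial A^+$, respects their boundary orientations, and is otherwise disjoint from $A^+-\inter A$.
It may pass through $\inter A$.
We call $(A,\gamma)$ an annulus presentation of the band sum $J_0$.
\end{mydef}

The surface $P=(A^+-\inter A)\cup\gamma$ is an embedded pair of pants with boundary $L\cup J_0$.
Orient $L$ as $\partial A$.
The push off of $J_0$ into $P$ is homologous to $L$ in the complement of $J_0$, so $P$ gives $J_0$ the framing
\begin{equation}\label{eq:framing}
\lk(J_0,L)=\lk(\partial A^+,L)=0.
\end{equation}
The first equality holds because $\gamma$ misses $L$, and the second because $A$ misses $\partial A^+$.
Thus $P$ caps off to an annulus $A'$ in $Y=S^3_0(J_0)$ with $\partial A'=L$.

Near $L$ the manifolds $Y$ and $S^3$ coincide, and $A'=\{|x|\ge1,\ y=0\}$.
Choose coordinates along $A'$ that are given near $L$ by
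\[
\theta'=\theta,\qquad x'=\sgn(x)\sqrt{2-x^2},\qquad y'=-y.
\]
Here $\theta'$ and $x'$ extend over $A'$ because the band respects orientations, which makes the $\theta$-circles at the two ends homologous in $A'$.
Then $y'$ extends because the coordinates are positively oriented at both ends.
Take the sign $+$ in the normal coordinate $z$ for $A$, and the sign $-$ in the normal coordinate $z'$ for $A'$.
Near $L$ we get
\begin{equation}\label{eq:match}
(\theta',z')=(\theta,z).
\end{equation}
So $A$ and $A'$ prescribe the same surgery on $L$, and we have two annulus twists
\[
f_k:S^3\to S^3_{L,k}\quad\text{on }A,\qquad\qquad f'_k:Y\to Y_{L,k}\quad\text{on }A'.
\]
Regard $J_0$ as a framed knot in $S^3_{L,k}$, where surgery on it gives $Y_{L,k}$.
Let $J_k=f_k^{-1}(J_0)$ with the pulled back framing.
Then $f_k$ induces a diffeomorphism $g_k$ from the surgery on $J_k$ to $Y_{L,k}$.
The framing of $J_k$ is zero, since $H_1(Y_{L,k})\cong H_1(Y)\cong\Z$.
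Osoinach's \emph{annulus twist homeomorphism} is
\begin{equation}\label{eq:phi}
\phi_k=g_k^{-1}\circ f'_k:S^3_0(J_0)\to S^3_0(J_k).
\end{equation}

\begin{thm}\label{thm:main}
Let $(A,\gamma)$ be any annulus presentation of a knot $J_0$.
Pushing $A$ and $A'$ into the interior of $X_0(J_0)$ gives a torus $T$, framed so that the $\theta$-circles are parallel to the core of $A$, with the following property.
For every $k\in\Z$, the homeomorphism $\phi_k$ extends to a diffeomorphism
\[
\Phi_k:X_0(J_0)_{T,k}\to X_0(J_k).
\]
\end{thm}

The surgery takes place in the interior, so the source of $\Phi_k$ still has boundary $S^3_0(J_0)$.
Whether $\phi_k$ extends depends only on its isotopy class, so our choice of representatives for the twists does not matter.

\begin{proof}
Write
\[
X_0(J_0)=(B^4\cup h)\cup\bigl(Y\times[0,2]\bigr),
\]
where $h$ is the $2$-handle and the last piece is a collar attached along $Y\times0$.
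Push $A\subset\partial B^4$ into $B^4$, and push $A'\subset Y\times0$ into $Y\times[0,2]$.
The annuli $\hat A$ and $\hat A'$ miss $h$ and meet only along $L$, near which both are products in the collar direction.
Their union is $T$.
By \eqref{eq:match} their tubular neighborhoods join to form $\nu(T)=S^1\times S^1\times D$, with $\theta$ and $z$ defined throughout.
Hence the torus surgery can be done one half at a time:
\[
X_0(J_0)_{T,k}=\bigl(B^4_{\hat A,k}\cup h\bigr)\ \cup_{Y_{L,k}}\ \bigl(Y\times[0,2]\bigr)_{\hat A',k}.
\]

Apply Lemma \ref{lem:extend} to each half.
For $A$ it gives a diffeomorphism $B^4\to B^4_{\hat A,k}$ taking the framed knot $J_k$ to $J_0$.
Extending over the $2$-handles, we get
\[
G_k:X_0(J_k)\to B^4_{\hat A,k}\cup h,
\]
which is $g_k$ on the boundary.
For $A'$ it gives
\[
F'_k:Y\times[0,2]\to\bigl(Y\times[0,2]\bigr)_{\hat A',k},
\]
which is $f'_k$ on $Y\times0$ and the identity on $Y\times2$.

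Define $\Phi_k$ to be $G_k^{-1}$ on the first half and $(\phi_k\times\id)\circ(F'_k)^{-1}$ on the second.
On their common boundary $Y_{L,k}$ these maps are $g_k^{-1}$ and $\phi_k\circ(f'_k)^{-1}$, which are equal by \eqref{eq:phi}.
So $\Phi_k$ is a diffeomorphism onto
\[
X_0(J_k)\cup\bigl(S^3_0(J_k)\times[0,2]\bigr)=X_0(J_k),
\]
and on the boundary $Y\times2$ it is $\phi_k$.
\end{proof}

In particular, if $X_0(J_0)$ lies in a $4$-manifold $X$, then exchanging it for $X_0(J_k)$ by means of $\phi_k$ produces the torus surgery $X_{T,k}$.

\section{An extension and a further question}

Nakamura points out that a trace with non-zero framing contains no homologically essential torus of square zero, which is an obstacle to using his methods there \cite[Section 7.2]{Nak25}.
Annulus twists with non-zero framing do exist.
They arise when the band does not respect the boundary orientations of $A^+$, as in examples of Teragaito \cite{Ter07}; see also \cite{AJOT13}.
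The proof above covers this case, with a Klein bottle in place of the torus.

\begin{prop}
Let $(A,\gamma)$ be as in an annulus presentation, except that $\gamma$ does not respect orientations.
Let $n=\lk(\ell_0,\ell_1)$, with both curves oriented by $\theta$.
Then there is a Klein bottle in $X_{4n}(J_0)$ whose neighborhood can be removed and reglued to give $X_{4n}(J_k)$, inducing the annulus twist homeomorphism on the boundary.
\end{prop}

\begin{proof}
Orient $L$ and $\partial A^+$ by $\theta$.
The computation \eqref{eq:framing} now gives the framing $4n$, so $P$ caps off to an annulus $A'$ in $Y=S^3_{4n}(J_0)$.
The map \eqref{eq:F} preserves each $\theta$-circle, so $J_k$ is presented by $A$ and the band $f_k^{-1}(\gamma)$.
Its pulled back framing is the one given by the new pair of pants, and is therefore also $4n$.

The $\theta$-circles at the two ends of $A'$ are now oppositely oriented.
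Keep the coordinates near $\ell_0$ as before, and near $\ell_1$ take $\theta'=-\theta$ and $y'=y$.
There \eqref{eq:match} becomes $(\theta',z')=(-\theta,\bar z)$, so $\hat A\cup\hat A'$ is a Klein bottle.
Since $\tau$ commutes with $(\theta,z)\mapsto(-\theta,\bar z)$, it is still well defined on a deleted neighborhood of this surface.
The definition \eqref{eq:phi} and the proof of Theorem \ref{thm:main} now apply unchanged.
\end{proof}

This suggests an approach to the problem in \cite{Nak25} of finding infinite exotic families of traces with non-zero framing.

\begin{prob}
Find $(A,\gamma)$ with $n\neq0$ for which these Klein bottle surgeries give infinitely many homeomorphic, pairwise non-diffeomorphic traces $X_{4n}(J_k)$.
\end{prob}

\end{document}
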